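\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\CA{\mathcal A}
\def\CD{\mathcal D}
\def\CO{\mathcal O}
\def\CP{\mathcal P}
\def\Om{\Omega}
\def\eps{\varepsilon}
\begin{document}

\title[Independence of two invariants]{Independence of the Kobayashi-Royden pseudometric and the Lempert function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a pseudoconvex domain whose Lempert function vanishes
identically, although its Kobayashi-Royden pseudometric is continuous
and generically positive. On a second domain the pseudometric is
generically zero and the Lempert function is generically positive.
We also characterize the restrictions of these two invariants to Runge
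slices of codimension two.
\end{abstract}
\maketitle

Denote by $\D$ the unit disc. The Lempert function and the
Kobayashi-Royden pseudometric of a domain $D\subset\C^n$ are given by
$$\begin{aligned}
l_D(z,w)&=\inf\{|\alpha|:f\in\CO(\D,D),\ f(0)=z,\ f(\alpha)=w\},\\
\kappa_D(z;X)&=\inf\{|\alpha|:f\in\CO(\D,D),\ f(0)=z,\ \alpha f'(0)=X\}.
\end{aligned}$$
The same formulas are used on manifolds. For a function $L\ge0$ on
$D\times D$ put
$$\CD L(z;X):=\limsup_{0\ne t\to0,\ z'\to z,\ X'\to X}\frac{L(z',z'+tX')}{|t|}.$$

M.-Y.~Pang \cite{Pang} proved that on a taut domain one obtains
$\kappa_D$ by differentiating $l_D$. N.~Nikolov and P.~Pflug \cite{NP1}
showed that always
\begin{equation}\label{1}
\kappa_D(z;X)\ge\CD l_D(z;X),
\end{equation}
with equality if $D$ is hyperbolic at $z$ and $\kappa_D$ is continuous
at $(z,X)$. Since $\kappa_D$ is upper semicontinuous, on a hyperbolic
domain equality holds on a dense $G_\delta$ set. In \cite{NP2} they found
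that on the spectral ball $\kappa_D$ may exceed the derivative of $l_D$
taken with $z'=z$ and $X'=X$. In that example (\ref{1}) is still an
equality, and they asked whether it can be strict. A collapse of the
Kobayashi pseudodistance $k_D$ was known earlier: the domain of
Diederich and Sibony \cite{DS} has $k_D\equiv0$ and $\kappa_D\not\equiv0$.
There, however, $\CD l_D\not\equiv0$ (see \cite[Section 2]{NP1}).

We shall see that without hyperbolicity not even generic vanishing passes
from one invariant to the other: on a pseudoconvex domain either of them
may be zero on a dense open set while the other is positive on a dense
open set.
\smallskip

A domain is called \textit{Runge} if it contains the polynomial hull
$\widehat K$ of each of its compact subsets $K$. Such a domain is
pseudoconvex. An \textit{(interpolation) problem} in a complex manifold
$Y$ consists of finitely many distinct nodes in $\D$ and, at each node,
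a finite jet of a holomorphic map to $Y$. It is \textit{solvable} if
these are the jets of one holomorphic map from a neighborhood of
$\overline\D$ to $Y$. We speak of a \textit{Nevanlinna-Pick problem} if
all jets have order zero, and of a \textit{Carath\'eodory-Fej\'er problem
at $y$} if the only node is $0$ and the value there is $y$.
Our main result is the following.

\begin{theorem}\label{main} Let $n\ge20$.

{\rm(a)} There are a Runge domain $D\subset\C^n$, a continuous
plurisubharmonic function $\varrho<0$ on $D$, and a holomorphic $1$-form
$\theta\not\equiv0$ on $D$ such that
$$l_D\equiv0,\qquad\kappa_D(z;X)=\frac{|\theta(z;X)|}{\sqrt{-\varrho(z)}}.$$
Moreover, every Nevanlinna-Pick problem in $D$ is solvable.

{\rm(b)} There are a Runge domain $G\subset\C^n$, a closed complex
hypersurface $\Sigma\subset G$, and a nonconstant pluriharmonic function
$h$ on $G\setminus\Sigma$ such that for $z,w\in G\setminus\Sigma$
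$$\kappa_G(z;\cdot)\equiv0,\qquad l_G(z,w)>0\ \text{ whenever }h(z)\ne h(w).$$
Moreover, every Carath\'eodory-Fej\'er problem at a point of
$G\setminus\Sigma$ is solvable in $G$.
\end{theorem}

In (a) the inequality (\ref{1}) is strict outside a complex hypersurface
of $D\times\C^n$, although $\kappa_D$ is continuous and Hermitian. So
discs in $D$ take arbitrary values at any finite set of nodes, and yet
their derivatives obey a Schwarz lemma. Note also that $\kappa_D$ equals
the Kobayashi-Buseman pseudometric, while $k_D\equiv0$.

Along a slice of codimension two one can give a complete answer:
(\ref{1}) is the only relation between the two invariants. We identify
$\C^m$ with $\C^m\times\{0\}\subset\C^{m+2}$.

\begin{theorem}\label{slice} Let $M\subset\C^m$ be a Runge domain. For
$F:M\times\C^m\to[0,\infty)$ and $L:M\times M\to[0,1)$ the following
conditions are equivalent:

{\rm(i)} there is a pseudoconvex domain $D\subset\C^{m+2}$ with
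$D\cap\C^m=M$, $\kappa_D=F$ on $M\times\C^m$, and $l_D=L$ on $M\times M$;

{\rm(ii)} $F$ and $L$ are upper semicontinuous,
$F(z;\lambda X)=|\lambda|F(z;X)$ for $\lambda\in\C$, $L$ is symmetric,
$F\le\kappa_M$, $L\le l_M$, and $\CD L\le F$.

The domain $D$ may be chosen bounded if and only if, in addition,
$L(z,w)\ge\delta\|z-w\|$ for some $\delta>0$.
\end{theorem}

For instance, $M=\D$, $F=\kappa_\D$, and $L(z,w)=|z-w|/2$ give a bounded
pseudoconvex domain in $\C^3$ for which (\ref{1}) is strict along a disc.
One may also take $F=0$ and $L=l_M^2$. The discs attached in the proof
of Theorem \ref{slice} fill only a pluripolar set, so Theorem \ref{main}
needs a different method.
\smallskip

\textit{Problem.} The number $20$ comes from a general embedding theorem.
What is the least dimension in Theorem \ref{main}? We also do not know
whether there is a domain as in (b) without an exceptional set $\Sigma$.
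\smallskip

If the Lempert function is only required to be positive somewhere, then
no exceptional set is needed, and there is an explicit domain in $\C^3$.
Consider the automorphism $\Psi(z)=(z_3,z_2^2+z_1,z_3^2+z_2)$ and put
$$\begin{aligned}
a_1(z)&=2\max\{1,|z_1|^{1/2},|z_2|,|z_3|^{1/2}\},\\
a_2(z)&=2\max\{1,|z_1|^{1/2},|z_2|^{1/2},|z_3|\},
\end{aligned}
\qquad\varphi_i=\lim_{j\to\infty}\frac{\log(a_i\circ\Psi^j)}{2^j}.$$

\begin{example}\label{three} The set $E=\{\varphi_1+\varphi_2<\log600\}$
is a contractible Runge domain in $\C^3$ in which every
Carath\'eodory-Fej\'er problem is solvable. Thus $\kappa_E\equiv0$. But
$l_E((0,25,5),(0,5,25))>0$.
\end{example}

The map $\Psi$ is the square of a shift-like map in the sense of
\cite{BP}. The use of rapid contraction to produce large discs in a
sublevel set of a plurisubharmonic function goes back to the Short $\C^k$
of J.~E.~Forn\ae ss \cite{For}. His domains are increasing unions of balls,
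and both invariants vanish on them. We use this idea in Example \ref{three}
and in Theorem \ref{main}(a).
\smallskip

To prove Theorem \ref{main} we first produce the two phenomena on
threefolds which are not Stein. The next lemma carries them over to
$\C^{20}$. It combines Jouanolou's affine bundles \cite{Jou} (see
\cite{Lar} for their use in Oka theory) with automorphisms of H\'enon type
as in \cite{For}.

The following standard facts will be used freely (cf.~\cite{Hor}).
Polynomial hulls coincide with plurisubharmonic hulls, and so the components
of sublevel sets of plurisubharmonic functions on $\C^n$ are Runge.
Increasing unions of Runge domains are Runge. A Runge domain is exhausted
by relatively compact Runge domains, and polynomials are dense in its
holomorphic functions.

The problems in $Y$ with a given number of nodes and given orders form a
manifold, and we regard the set of all problems as the disjoint union of
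these manifolds. Holomorphic maps take problems to problems and preserve
solvability. In a domain of $\C^n$ the solvable problems form an open set,
since a solution can be corrected by a small Hermite polynomial. In
particular, a compact set of solvable problems is already solvable in a
relatively compact subdomain.

Call a connected manifold \textit{admissible} if it has the form
$\{\rho<0\}$, where $\rho$ is plurisubharmonic on a smooth quasi-projective
threefold. Call a map $\sigma:\Om\to Y$ \textit{cylindrical} if
$$\Om=p^{-1}(V),\qquad\sigma=\psi\circ p,$$
where $(p,q)$ is an automorphism of $\C^{10}\times\C^{10}$,
$V\subset\C^{10}$ is a Runge domain, and $\psi\in\CO(V,Y)$. Then
$\Om\cong V\times\C^{10}$ is a Runge domain in $\C^{20}$.

\begin{lemma}\label{transfer} Let $Y_0\to Y_1\to\cdots$ be holomorphic maps
of admissible manifolds, with compositions $\Phi_k:Y_0\to Y_k$. Let
$\sigma:\Om\to Y_0$ be cylindrical and $K\subset\Om$ compact. Let $\CP$ be
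a compact set of problems in $\Om$, each of which is taken to a solvable
problem by some $\Phi_k\circ\sigma$.

Then, for a suitable $k$, the map $\Phi_k\circ\sigma$ is a uniform limit on
$K$ of cylindrical maps $\sigma':\Om'\to Y_k$ such that $K\subset\Om'$ and
all problems from $\CP$ are solvable in $\Om'$.
\end{lemma}

\begin{proof} \textit{STEP 1.} We claim that for an admissible $Y$ there are
a Runge domain $V'\subset\C^{10}$, a submanifold $Z\subset V'$, and
$r\in\CO(V',Y)$ such that $r:Z\to Y$ is a bundle of affine spaces.

Let $Y=\{\rho<0\}\subset N$, with $N$ quasi-projective. Take a projective
compactification in which the complement of $N$ is the support of a Cartier
divisor, and map it finitely onto $\PP^3$. This gives an affine morphism
$N\to\PP^3$. The pairs consisting of a point of $\PP^3$ and a plane missing
it form an affine variety, which is a bundle of affine $3$-spaces over
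$\PP^3$. Its pull-back to $N$ is again an affine variety. The part $Z$ of
the pull-back lying over $Y$ is a sublevel set of a plurisubharmonic
function, hence a Stein manifold of dimension $6$.

By \cite{EG}, a Stein manifold of even dimension $d$ embeds properly in
$\C^{3d/2+1}$. So we may assume that $Z=\{g=0\}\subset\C^{10}$ for an entire
map $g$. By the Docquier-Grauert theorem (cf.~\cite[Section 3.3]{Fc}), some
neighborhood of $Z$ retracts holomorphically onto $Z$. It contains
$\{\log\|g(z)\|+\chi(\|z\|)<0\}$ if $\chi$ is convex and increases fast
enough. Let $V'$ be the component of this set containing $Z$, and let $r$
be the retraction followed by the bundle projection.

\textit{STEP 2.} Take such $V_k,Z_k,r_k$ for $Y_k$, and write
$\sigma=\psi\circ p$ as above. An affine bundle over the Stein domain $V$
has a section, so $\Phi_k\circ\psi=r_k\circ\psi_k$ for some
$\psi_k\in\CO(V,Z_k)$. An affine bundle over a disc is trivial, so a problem
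in $Z_k$ is solvable as soon as its image in $Y_k$ is. Hence
$\Phi_k\circ\sigma$ takes a problem to a solvable one if and only if
$\psi_k\circ p$ takes it to a problem solvable in $V_k$. The problems with
this property therefore form an open set, which increases with $k$. Fix $k$
for which this set contains $\CP$.

Let $P$ be a polynomial map and $\eps\ne0$. Put
$$p'=P\circ p+\eps q,\qquad\Om'=(p')^{-1}(V_k),\qquad\sigma'=r_k\circ p'.$$
Since $(p',p)$ is an automorphism, $\sigma'$ is cylindrical. If $P\to\psi_k$
on $V$ and $\eps\to0$, then $p'\to\psi_k\circ p$ locally uniformly on $\Om$.
So eventually $K\subset\Om'$, and $\sigma'\to\Phi_k\circ\sigma$ on $K$. By
compactness and openness, $p'$ eventually takes all problems from $\CP$ to
problems solvable in $V_k$. Then all problems from $\CP$ are solvable in
$\Om'\cong V_k\times\C^{10}$.
\end{proof}

We turn to Theorem \ref{main}. Taking products with $\C^{n-20}$, we may
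assume that $n=20$.

\begin{proof}[Proof of Theorem \ref{main}{\rm(a)}] \textit{STEP 1.}
For $(u,v)\in\C\times(\C^2\setminus\{0\})$ and $\gamma\in\C$ put
$\|v\|=\max\{|v_1|,|v_2|\}$ and
$$\rho(u,v)=|u|^2+\log\|v\|,\qquad\Phi(u,v)=(2u,v_1^4,v_2^4),$$
$$\tau_\gamma(u,v)=(u+\gamma,e^{-2\bar\gamma u-|\gamma|^2}v).$$
Each $\tau_\gamma$ preserves $\rho$ and $du$, and
\begin{equation}\label{2}
\Phi\circ\tau_\gamma=\tau_{2\gamma}\circ\Phi,\qquad
\rho\circ\Phi=4\rho,\qquad\Phi^\ast du=2du.
\end{equation}
Let $\Lambda=\sqrt\pi(\Z+i\Z)$. For $\gamma,\gamma'\in\Lambda$ we have
$\operatorname{Im}(\bar\gamma\gamma')\in\pi\Z$, which gives
$\tau_\gamma\circ\tau_{\gamma'}=\tau_{\gamma+\gamma'}$. The quotient $N$ by
this action is the complement of the zero section in the sum of two line
bundles over the elliptic curve $\C/\Lambda$. Thus $N$ is quasi-projective.
The objects $\rho$, $du$, and $\Phi$ descend to $N$, and $\Phi$ maps the
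admissible manifold $Y=\{\rho<0\}\subset N$ to itself.

Lift $f\in\CO(\D,Y)$ to a disc $(u,v)$. The mean value of $\rho\circ f$ over
the circle $|\zeta|=s$ is negative, and it is at least
$|u(0)|^2+s^2|u'(0)|^2+\log\|v(0)\|$. Hence
\begin{equation}\label{3}
|du(f'(0))|^2+\rho(f(0))\le0.
\end{equation}

\textit{STEP 2.} We show that $\Phi^k$, for large $k$, takes each of the
following problems in $Y$ to a solvable one:

$\bullet$ any Nevanlinna-Pick problem;

$\bullet$ any problem $f(0)=y$, $f'(0)=\xi$ with $|du(\xi)|^2+\rho(y)<0$.

It suffices to find a polynomial map $(u,v)$ to $\C\times\C^2$ having lifts
of the required jets and satisfying $|u|^2+\log\|v\|<0$ on $\overline\D$.
Indeed, let $b$ be a scalar polynomial with double zeros at the nodes and
no other zeros. If $\eps\in\C^2$ is small and not in the image of $-v/b$,
then $v+\eps b$ has no zeros, and $(u,v+\eps b)$ projects to a solution.

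Let $y_i$ be the values in a Nevanlinna-Pick problem. Represent
$\Phi^k(y_i)$ by $(u_i,v_i)$ with $|u_i|\le2$. Then
$\log\|v_i\|\le4^k\rho(y_i)\to-\infty$. If $(u,v)$ is the Lagrange
polynomial with these values, then on $\overline\D$ the function $u$ stays
bounded and $v\to0$ as $k\to\infty$. This settles the first case.

In the second case we work on the covering. Using a map $\tau_\gamma$,
$\gamma\in\C$, and (\ref{2}), we may assume that $y=(0,v)$. Write
$\xi=(\xi_0,\xi_1,\xi_2)$ and $d=4^k$. The linear map
$$\zeta\mapsto(2^k\xi_0\zeta,\ v_1^d+dv_1^{d-1}\xi_1\zeta,\
v_2^d+dv_2^{d-1}\xi_2\zeta)$$
has the required jet. On its image of $\overline\D$ we have
$$\rho\le d\,(|\xi_0|^2+\log\|v\|)+O(\log d),$$
which is negative for large $k$.

\textit{STEP 3.} We construct cylindrical maps $\sigma_j:\Om_j\to Y$,
integers $n_j$, and Runge domains $D_j\Subset\Om_j$. Throughout we write
$$\varrho_j=4^{-n_j}\rho\circ\sigma_j,\qquad\theta_j=2^{-n_j}\sigma_j^\ast du.$$
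Start with $n_1=0$, any $\sigma_1$ with $\theta_1\not\equiv0$, and a ball
$D_1$. Choose $\eps>0$ smaller than both $|\varrho_1|$ and $\|\theta_1\|$ at
some point of $D_1$.

At the $j$-th stage let $\CP_j$ be the compact set consisting of

$\bullet$ the Nevanlinna-Pick problems with values in $\overline D_j$ whose
nodes lie in $\{|\zeta|\le1-1/j\}$ and have mutual distances at least $1/j$;

$\bullet$ the problems $f(0)=z\in\overline D_j$, $f'(0)=X$, where
$\|X\|\le j$ and $|\theta_j(z;X)|^2+\varrho_j(z)\le-1/j$.

By Step 2, Lemma \ref{transfer} applies to $\sigma_j$, $\CP_j$, the iterates
of $\Phi$, and a compact neighborhood of $\overline D_j$. With the resulting
$k$ put $n_{j+1}=n_j+k$. In view of (\ref{2}), we may take $\sigma_{j+1}$ so
close to $\Phi^k\circ\sigma_j$ that
$$|\varrho_{j+1}-\varrho_j|+\|\theta_{j+1}-\theta_j\|<2^{-j}\eps
\quad\text{on }\overline D_j.$$
Then choose a Runge domain $D_{j+1}$ with
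$\overline D_j\subset D_{j+1}\Subset\Om_{j+1}$ in which all problems from
$\CP_j$ are solvable.

On the Runge domain $D=\bigcup_jD_j$ we have $\varrho_j\to\varrho$ and
$\theta_j\to\theta$ locally uniformly, and neither limit vanishes
identically. The function $\varrho\le0$ is continuous and plurisubharmonic,
so $\varrho<0$. Every Nevanlinna-Pick problem in $D$ belongs to some $\CP_j$
and is therefore solvable. In particular, $l_D\equiv0$.

If $|\theta(z;X)|^2+\varrho(z)<0$, then the problem $f(0)=z$, $f'(0)=X$ also
belongs to some $\CP_j$, and so $\kappa_D(z;X)\le1$. Conversely, let
$f\in\CO(\D,D)$ and $0<s<1$. For large $j$ we may apply (\ref{3}) to the
disc $\sigma_j(f(s\zeta))$. Letting $j\to\infty$ and $s\to1$, we get
$|\theta(f(0);f'(0))|^2+\varrho(f(0))\le0$. The formula for $\kappa_D$
follows by homogeneity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(b)}] \textit{STEP 1.}
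Define $\lambda=(\lambda_1,\lambda_2):\R^3\to\R^2$ by
$\lambda(x)=(x_1+\sqrt2x_3,x_2+\sqrt3x_3)$. By Kronecker's theorem,
$\lambda(\Z^3)$ is dense. So there are $\nu_j\in\Z^3$, $j\ge1$, with
$$1\le2^j\lambda_1(\nu_j)\le9/8,\qquad1\le4^j\lambda_2(\nu_j)\le9/8.$$
The ratios $\lambda_2(\nu_j)/\lambda_1(\nu_j)$ decrease strictly, and
\begin{equation}\label{4}
\lambda_2(\nu_j)\le2^{1-j}\lambda_1(\nu_j),\qquad
|\det(\lambda(\nu_j),\lambda(\nu_{j+1}))|\ge8^{-j-1}.
\end{equation}

Let $W$ be the toric manifold whose fan consists of the origin and the rays
through the $\nu_j$'s. Thus $W=T\cup H_1\cup H_2\cup\cdots$, where
$T=(\C\setminus\{0\})^3$ and the $H_j$'s form a locally finite family of
disjoint hypersurfaces. Explicitly, write $\nu_j=m_j\nu$ with $m_j>0$ and
$\nu$ primitive, and complete $\nu$ to a basis $\nu,\nu',\nu''$ of $\Z^3$.
With coordinatewise products and powers, the map
$(s,s',s'')\mapsto s^\nu(s')^{\nu'}(s'')^{\nu''}$ extends to a chart
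$\C\times(\C\setminus\{0\})^2\to T\cup H_j$, in which $H_j=\{s=0\}$.

Each $W_k=T\cup H_1\cup\dots\cup H_k$ is quasi-projective. Indeed, it is
Zariski open in the toric variety obtained from $\PP^3$ by star subdivisions
along the first $k$ rays, and star subdivisions preserve projectivity
\cite[Section 11.1]{CLS}.

For $y\in T$ and $i=1,2$ put
$$g_i(y)=\lambda_i(\log|y_1|,\log|y_2|,\log|y_3|).$$
In the chart above $g_i-m_j^{-1}\lambda_i(\nu_j)\log|s|$ is pluriharmonic.
Hence $g_i$ extends plurisubharmonically to $W$, with the value $-\infty$ on
$W\setminus T$. Let $Y=\{\max(g_1,g_2)<0\}$. The manifolds $Y_k=Y\cap W_k$
are admissible.

\textit{STEP 2.} Every Carath\'eodory-Fej\'er problem at $y\in Y\cap T$ is
solvable in some $Y_k$.

The given jet, of order $d$ say, is that of $y\exp c(\zeta)$, where $c$ is a
polynomial map to $\C^3$ of degree at most $d$ with $c(0)=0$. Let
$\mu\in\R^3$ span $\ker\lambda$ and write
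$$c=\alpha_j\nu_j+\beta_j\nu_{j+1}+\gamma_j\mu$$
with scalar polynomials vanishing at $0$. By (\ref{4}), the coefficients of
$\alpha_j$ and $\beta_j$ are $O(8^j)$. So the $d$-th Taylor polynomials
$A_j$ and $B_j$ of $e^{\alpha_j}$ and $e^{\beta_j}$ are $O(8^{dj})$ on
$\overline\D$. Adding a small multiple of $\zeta^{d+1}$ to $B_j$, we may
assume that they have no common zero. Then
$$f=y\,A_j^{\nu_j}B_j^{\nu_{j+1}}\exp(\gamma_j\mu)$$
is a holomorphic map $\C\to W_{j+1}$ with the given jet. On $\overline\D$,
$$\begin{aligned}
g_i\circ f&=g_i(y)+\lambda_i(\nu_j)\log|A_j|+\lambda_i(\nu_{j+1})\log|B_j|\\
&\le g_i(y)+O(j2^{-j}),
\end{aligned}$$
which is negative for large $j$.

\textit{STEP 3.} If $y,y'\in Y\cap T$ and $l_Y(y,y')=0$, then
$g_2(y)=g_2(y')$.

Let $t$ be an upper bound for $-g_1$ and $-g_2$ at $y$ and $y'$. Take
$f\in\CO(\D,Y)$ with $f(0)=y$ and $f(\alpha)=y'$. The Riesz decomposition of
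the negative subharmonic function $g_i\circ f$ reads
$$-g_i\circ f=h_i+\sum_j\lambda_i(\nu_j)P_j,\qquad P_j=-m_j^{-1}\log|b_j|.$$
Here $h_i\ge0$ is harmonic, and $b_j$ is the Blaschke product with the
divisor $f^\ast H_j$. All terms are nonnegative. So at both points $0$ and
$\alpha$ we have
$$h_2\le t,\qquad|b_j|\ge e^{-m_jt/\lambda_1(\nu_j)},\qquad
0\le\sum_{j>J}\lambda_2(\nu_j)P_j\le2^{-J}t,$$
the last estimate by (\ref{4}). These bounds do not depend on $f$.

Now fix $J$ and vary $f$ so that $\alpha\to0$. Harnack's inequality gives
$h_2(\alpha)-h_2(0)\to0$. Since $|b_j(\alpha)-b_j(0)|\le2|\alpha|$, we also
get $P_j(\alpha)-P_j(0)\to0$ for each $j\le J$. Consequently
$|g_2(y)-g_2(y')|\le2^{-J}t$, and $J$ was arbitrary.

\textit{STEP 4.} Fix a complete Riemannian distance on $Y$. Start with a
cylindrical map $\sigma_1:\Om_1\to Y_1$ and a ball $G_1\Subset\Om_1$ on which
$g_2\circ\sigma_1$ takes two different finite values. Choose $\eps>0$ so that
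this property is shared by every map within distance $\eps$ of $\sigma_1$ on
$G_1$.

Given a cylindrical $\sigma_j:\Om_j\to Y_{n_j}$ and $G_j\Subset\Om_j$, let
$\CP_j$ be the compact set of Carath\'eodory-Fej\'er problems of order at most
$j$, with derivatives bounded by $j$, at points $z\in\overline G_j$ with
$g_1(\sigma_j(z))\ge-j$. By Step 2, Lemma \ref{transfer} applies to the
inclusions $Y_{n_j}\subset Y_{n_j+1}\subset\cdots$. We obtain a cylindrical
$\sigma_{j+1}:\Om_{j+1}\to Y_{n_{j+1}}$ within distance $2^{-j}\eps$ of
$\sigma_j$ on $\overline G_j$, and a Runge domain $G_{j+1}$ with
$\overline G_j\subset G_{j+1}\Subset\Om_{j+1}$ in which all problems from
$\CP_j$ are solvable.

On $G=\bigcup_jG_j$ the maps $\sigma_j$ converge to some $\sigma\in\CO(G,Y)$.
Put $\Sigma=\sigma^{-1}(W\setminus T)$ and $h=g_2\circ\sigma$. By the choice
of $\eps$, we have $\Sigma\ne G$, and $h$ is nonconstant on $G\setminus\Sigma$.
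If $z\notin\Sigma$, then $g_1(\sigma_j(z))$ has a finite limit. So every
Carath\'eodory-Fej\'er problem at $z$ belongs to some $\CP_j$ and is solvable.
In particular, $\kappa_G(z;\cdot)\equiv0$. Since
$l_G(z,w)\ge l_Y(\sigma(z),\sigma(w))$, the remaining assertion follows from
Step 3.
\end{proof}

In the next proof we attach to $M$ all the discs which $F$ and $L$ call for.
Their slopes are taken from a polar Cantor set, which keeps new discs from
appearing in the polynomial hull.

\begin{proof}[Proof of Theorem \ref{slice}] The implication
(i)$\Rightarrow$(ii) follows from (\ref{1}) and the basic properties of
$l_D$ and $\kappa_D$ (cf.~\cite{JP}). The Schwarz lemma gives the lower bound
for $L$ when $D$ is bounded. So assume (ii).

Let $\CA$ be the set of all $(t,z,X)\in\D\times M\times\C^m$ such that
$z+tX\in M$ and
$$L(z,z+tX)<|t|\quad\text{if }t\ne0,\qquad F(z;X)<1\quad\text{if }t=0.$$
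This set is open, because $F$ and $L$ are upper semicontinuous and
$\CD L\le F$. It contains all triples with $X=0$. For
$f\in\CO(\D,\C^{m+2})$ put $f[t]=(f(t)-f(0))/t$ and $f[0]=f'(0)$. We say that
$f$ \textit{realizes} $(t,z,X)\in\D\times\C^m\times\C^m$ if $f(0)=z$ and
$f[t]=X$. Call a compact set $K\subset\C^{m+2}$ \textit{good} if
$K\cap\C^m\subset M$ and discs in $K$ realize only triples from $\CA$.

\textit{STEP 1.} Every compact set $Q\subset M$ is good. Indeed, let
$f:\D\to Q$ realize $(t,z,X)$. For $r<1$ close to $1$, the map
$f(r\zeta)+\zeta(X-rf[rt])$ sends $r^{-1}\D$ to $M$ and realizes the same
triple. So $l_M(z,z+tX)\le r|t|$ if $t\ne0$, and $\kappa_M(z;X)\le r$ if $t=0$.

Next, all small compact neighborhoods of a good set $K$ are good. Otherwise
there are discs $f_j$ in neighborhoods shrinking to $K$ which realize triples
$(t_j,z_j,X_j)\notin\CA$. For large $j$ the points $z_j$ and $z_j+t_jX_j$ lie
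in a fixed compact subset of $M$, on which $L\le r<1$. Hence $|t_j|\le r$. By
Montel's theorem, a subsequence of the triples converges to a triple realized
by a disc in $K$. This contradicts the openness of $\CA$.

\textit{STEP 2.} Let $K$ be good and polynomially convex, and let
$\CP\ne\varnothing$ be a compact subset of $\CA\cap\{X\ne0\}$. We construct a
good set $K'\supset K$ whose discs realize all triples from $\CP$.

Denote the last two coordinates by $y_1,y_2$. Fix $R>\max_K|y_1|$, a polar
Cantor set $C\subset\D$, and a continuous map of $C$ onto $\CP$. If $c\in C$
is mapped to $(t,z,X)$, put
$$b(\zeta)=\zeta\,\frac{\zeta-t}{1-\bar t\zeta},\qquad
f_c(\zeta)=(z+\zeta X,\ Rb(\zeta),\ cRb(\zeta)).$$
Then $f_c$ realizes $(t,z,X)$. It embeds $\{\zeta\in\C:\bar t\zeta\ne1\}$ as
a closed curve $\Gamma_c$, and
$\Gamma_c\cap\{|y_1|\le R\}=f_c(\overline\D)$. Let $Q\subset M$ be a
polynomially convex compact set containing $K\cap\C^m$ and the points $z$,
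$z+tX$ for all $(t,z,X)\in\CP$. Put
$$K'=K\cup Q\cup\bigcup_{c\in C}f_c(\overline\D).$$
This set is compact, $K'\cap\C^m=Q$, and $|y_1|\le R$ on $K'$.

Let $f$ be a disc in $K'$. If it lies in $K\cup Q$, then by the identity
theorem it lies in one of the good sets $K$ and $Q$. Otherwise, on a small
disc we have $y_1\circ f\ne0$, and $(y_2/y_1)\circ f$ takes values in $C$.
So this quotient is a constant $c$, and $f$ lies in $\Gamma_c$. Therefore
$f=f_c\circ\eta$ with a holomorphic $\eta:\D\to\overline\D$.

Suppose that such an $f$ realizes $(s,z',X')$ with $X'\ne0$. If $s\ne0$, then
$\eta(0)$ and $\eta(s)$ are distinct zeros of $b$. By the Schwarz-Pick lemma
and the symmetry of $L$,
$$L(z',z'+sX')=L(z,z+tX)<|t|\le|s|.$$
If $s=0$, then $\eta(0)$ is a double zero of $b$. Hence $t=0$, $z'=z$,
$X'=\eta'(0)X$, and $F(z';X')<1$. Thus $K'$ is good.

\textit{STEP 3.} The set $K'$ is polynomially convex. To see this, note that
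if $A,B$ are compact, $u$ is plurisubharmonic on $\C^{m+2}$, and $u=-\infty$
on $B$, then
\begin{equation}\label{5}
\widehat{A\cup B}\subset\widehat A\cup\{u=-\infty\}
\end{equation}
(use the functions $|P|+\eps u$, where $P$ is a polynomial). By Evans'
theorem (cf.~\cite[Section 5.5]{Ran}), each nonempty compact $S\subset C$
carries a probability measure $\mu$ whose logarithmic potential equals
$-\infty$ exactly on $S$. So the plurisubharmonic function
$u_S=\int\log|y_2-cy_1|\,d\mu(c)$ equals $-\infty$ exactly on the union of
the hyperplanes $\{y_2=cy_1\}$, $c\in S$.

Let $w\in\widehat{K'}\setminus(K\cup\C^m)$. By (\ref{5}) with $u_C$, the point
$w$ lies in $\{y_2=cy_1\}$ for exactly one $c\in C$. Let $U$ be a small open
and closed neighborhood of $c$ in $C$. By (\ref{5}) with $u_{C\setminus U}$,
the point $w$ belongs to the hull of
$K\cup\bigcup_{c'\in U}f_{c'}(\overline\D)$. Shrinking $U$, we see that it
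belongs to the hull of $K\cup f_c(\overline\D)$. As $\Gamma_c$ is an analytic
set, a third use of (\ref{5}) gives $w\in\Gamma_c$. Since $|y_1(w)|\le R$, we
get $w\in K'$.

So the relatively open subset $\widehat{K'}\setminus K'$ of $\widehat{K'}$
lies in $\C^m$, and its relative boundary lies in $K'\cap\C^m=Q$. By Rossi's
local maximum principle (cf.~\cite[Section 2.1]{Sto}), this subset is
contained in the hull of its relative boundary, hence in $\widehat Q=Q$.
Therefore it is empty.

\textit{STEP 4.} Exhaust $\CA\cap\{X\ne0\}$ by compact sets $\CP_j$, and let
$K_1$ be a point of $M$. Given $K_j$, form $K_j'$ for $\CP_j$. By Steps 1 and
3, it has a good polynomially convex neighborhood $K_{j+1}$. The open set
$\bigcup_jK_j$ contains the hulls of its compact subsets, and its intersection
with $\C^m$ is $M$. Let $D$ be its component containing $M$. This is a Runge
domain.

All triples from $\CA$ are realized in $D$, so $l_D\le L$ and $\kappa_D\le F$
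along $M$. If $f\in\CO(\D,D)$ and $0<r<1$, then the disc $f(r\zeta)$ lies in
one of the good sets $K_j$. Letting $r\to1$ gives the opposite inequalities.

If $L(z,w)\ge\delta\|z-w\|$, then $M$ is bounded, and $\|X\|<1/\delta$ on
$\CA$ because $F\ge\CD L$. Taking $R<1$ and small neighborhoods at each
stage, we keep all $K_j$ in the product of a fixed open ball and $\D^2$.
\end{proof}

It remains to check the example.

\begin{proof}[Proof of Example \ref{three}] Comparing the entries of the
maxima, one finds $a_i\circ\Psi\le a_i^2$. So $\varphi_i\ge0$ is a decreasing
limit of plurisubharmonic functions. The set $E$ is the increasing union of
the images under $\Psi^{-j}$ of the complete Reinhardt domains
$\{\log(a_1a_2)<2^j\log600\}$. Hence it is a contractible Runge domain.

Let $f$ be a germ at $0$ with $f(0)\in E$. There are $r>0$ and $s_1,s_2$ with
$s_1+s_2<\log600$ such that
$$a_i\circ\Psi^j\circ f\le\exp(2^js_i)\quad\text{on }r\overline\D$$
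for some $j$, and then for all larger $j$. Let $P_j$ be the $d$-th Taylor
polynomial of $\Psi^j\circ f$. The Cauchy inequalities give
$a_i\circ P_j\le C\exp(2^js_i)$ on $\overline\D$, where $C$ depends only on
$r$ and $d$. For large $j$ the map $\Psi^{-j}\circ P_j$ therefore sends
$\overline\D$ to $E$, and it has the same $d$-jet as $f$.

Put $z=(0,25,5)$ and $w=(0,5,25)$. At both points $a_1a_2=500$, so they
belong to $E$. Their orbits have nonnegative coordinates, which implies
$\varphi_1(z)\ge\log25$ and $\varphi_2(w)\ge\log25$. Let $f$ be a holomorphic
map from a neighborhood of $\overline\D$ to $E$ with $f(0)=z$ and
$f(\alpha)=w$. Denote by $I_i$ the mean value of $\varphi_i\circ f$ over the
unit circle. Since these functions are subharmonic and nonnegative,
$$\log600\ge I_1+I_2\ge\varphi_1(z)+\frac{1-|\alpha|}{1+|\alpha|}\varphi_2(w)
\ge\frac{\log625}{1+|\alpha|}.$$
Such discs suffice to compute $l_E$, and so
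$l_E(z,w)\ge\frac{\log625}{\log600}-1>0$.
\end{proof}

\end{document}
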